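\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]

\newcommand\ba{\mathbf a}\newcommand\bb{\mathbf b}
\newcommand\bg{\mathbf g}\newcommand\bt{\mathbf t}\newcommand\br{\mathbf r}
\newcommand\FV{\mathrm{FV}}
\newcommand\last{\mathrm{last}}\newcommand\lift{\mathrm{lift}}
\newcommand\pr{\mathrm{pr}}\newcommand\val{\mathrm{val}}
\newcommand\p[1]{\mathrm{#1}}
\newcommand\rel[1]{\mathsf{#1}}
\newcommand\lupa{\mathit{loop}}
\newcommand\conf[1]{\langle #1\rangle}
\newcommand\jump[2]{\mathrel{\Rightarrow^{#1}_{#2}}}
\newcommand\NEXP{\textsc{Nexptime}}
\newcommand\coNEXP{\textit{co}-\textsc{Nexptime}}
\newcommand\coNNEXP{\textit{co}-2-\textsc{Nexptime}}
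\newcommand\Tower{\textsc{Tower}}

\title{Positive quantification in constructive proof search:\\
elementary without disjunction, Tower-complete with it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mints proved in 1968 that intuitionistic provability is decidable for
first-order formulas in which every universal quantifier is positive and every
existential quantifier is negative. We determine the complexity of this
problem. In the language of $\forall$ and $\to$, that is, for the class
$\Pi_1$ of the Mints hierarchy, it is \coNNEXP-complete. This disproves the
conjecture of Schubert, Urzyczyn and Walukiewicz-Chrząszcz that $\Pi_1$ is
non-elementary, and it settles the complexity of inhabitation for positive
types of system~F. The bound extends to the full language as long as
disjunction does not occur negatively. With negative disjunctions the problem
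is \Tower-complete. At every fixed nonzero quantifier depth, $\Pi_1$ is
\coNEXP-complete, and hence has the strength of first-order answer set
programming.
\end{abstract}

\tableofcontents

\section{Introduction}

The search for a constructive proof can be read as the execution of a program.
The goal is the control state, and the assumptions serve both as instructions
and as memory. Universal quantifiers contribute two different operations. A
negative quantifier is instantiated, which amounts to querying a database. A
positive quantifier introduces an eigenvariable, which amounts to creating an
object with its own local data. Together the two operations make provability
undecidable~\cite{suz16}. Taken separately they give the classes $\Sigma_1$
and $\Pi_1$ of the Mints hierarchy, and one would like to know what each of
these can compute.

For $\Sigma_1$ the answer is known. Provability is \textsc{Expspace}-complete
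in general and \coNEXP-complete for predicates of bounded arity~\cite{suz16}.
Schubert and Urzyczyn~\cite{su18} identified the latter fragment with
first-order answer set programming (ASP). In their correspondence, stable
models play the role of \emph{refutations}, that is, finite certificates of
unprovability.

For $\Pi_1$ the question has remained open. Mints~\cite{mints} proved
decidability, for the language with all connectives and quantifiers. Dowek and
Jiang~\cite{dj06} gave another algorithm for $\forall$ and~$\to$. They applied
it to positive types of system~F, which were also treated by
Rummelhoff~\cite{rummelhoff}. No elementary bound is known for these
algorithms. The difficulty is that eigenvariables form trees of unbounded
degree, and the number of essentially different trees is a tower of
exponentials. Schubert, Urzyczyn and Walukiewicz-Chrząszcz proved that $\Pi_1$
is \coNNEXP-hard~\cite{suw16}. They also proved that a variant of the problem,
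in which proofs may use only a limited number of eigenvariables, is
non-elementary~\cite{suw15}. This led to the conjecture that $\Pi_1$ itself is
non-elementary (see~\cite{suw15} and \cite[Section~1]{suz16}).

We show that the conjecture is false. Every unprovable $\Pi_1$ formula of
length $n$ and quantifier depth $d$ has a refutation of size
$2^{O(n^{d+5})}$ (Proposition~\ref{prop:small}). Consequently $\Pi_1$ is
\coNNEXP-complete (Theorem~\ref{thm:pi}). For each fixed $d\geq1$ the problem
is \coNEXP-complete, and one occurrence of a quantifier suffices for hardness
(Theorem~\ref{thm:depth}). First-order ASP therefore has a second constructive
counterpart, in which no quantifier is ever instantiated.

Our refutations do not describe trees of eigenvariables. A refutation is a
family of finite models, each of which speaks only about the variables in
scope at one place of the formula. The models are linked by bisimulations, and
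an amalgamation lemma accounts for the eigenvariables that coexist in a proof.
Each model can be taken to be a tree of height at most~$n$. The main point is
that passing through a block of quantifiers raises the required degree of
these trees only to the power~$n$, where one might expect an exponential.

The argument depends on the absence of disjunction, and our second result
shows that this is unavoidable. Disjunctive assumptions allow proof search to
compare two objects and then to forget the marks made for the comparison. With
this operation one can count up to a tower of exponentials. The full class of
Mints is thus \Tower-complete, while the class of its formulas without
negative disjunctions is \coNNEXP-complete (Theorem~\ref{thm:all}).

\section{Positive formulas and proof search}\label{sec:prelim}

\paragraph{Basic definitions:}
We work in intuitionistic predicate logic without equality and function
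symbols. Atoms are written $\ba,\bb,\dots$, and implication associates to the
right. If $\Delta$ is a list $\sigma_1,\dots,\sigma_k$, then $\Delta\to\psi$
abbreviates $\sigma_1\to\cdots\to\sigma_k\to\psi$. An occurrence of a
subformula is \emph{positive} if it lies within the left arguments of an even
number of implications, and \emph{negative} otherwise. A \emph{Mints formula}
is a formula built with $\to,\wedge,\vee,\bot,\forall,\exists$ in which every
$\forall$ is positive and every $\exists$ is negative.

The Mints formulas built with $\forall$ and $\to$ only form the class~$\Pi_1$.
The formulas $\sigma\to\forall x\,\pi$ and $\forall x(\sigma\to\pi)$ are
equivalent when $x\notin\FV(\sigma)$. We may therefore assume that formulas
$\pi\in\Pi_1$ and $\sigma\in\Sigma_1$ have the forms
\[
\pi=\forall\vec y\,(\sigma_1\to\cdots\to\sigma_k\to\bb),\qquad
\sigma=\pi_1\to\cdots\to\pi_m\to\ba ,
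\]
where $k,m\geq0$, $\sigma_i\in\Sigma_1$, $\pi_i\in\Pi_1$, and the \emph{block}
$\vec y$ may be empty. We call $\sigma_i$ the \emph{hypotheses} of~$\pi$, and
$\pi_i$ the \emph{premises} of~$\sigma$. The atoms $\bb$ and $\ba$ are the
\emph{targets}. The \emph{depth} of a formula is the largest number of
nonempty blocks nested in one another.

\paragraph{Proof search:}
In Section~\ref{sec:jumps} we also admit as hypotheses \emph{forks}, that is,
formulas $\bb\to(\sigma\vee\sigma')$ with $\sigma,\sigma'\in\Sigma_1$. Without
forks, the next lemma is the usual description of long normal
proofs~\cite{dj06,su18}. With forks, it is the completeness of the focused
calculus LJF~\cite{lm09}, with all atoms given negative bias.

\begin{lemma}\label{lem:gen}
Let $\Gamma$ be a finite set of hypotheses. A judgment $\Gamma\vdash\ba$ is
provable if and only if it can be derived by the following rules.
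\begin{itemize}
\item[\rm(B)] Let $\pi_1\to\cdots\to\pi_m\to\ba$ be in $\Gamma$, where
$\pi_i=\forall\vec y_i(\Delta_i\to\bb_i)$ and the variables $\vec y_i$ are not
free in~$\Gamma$. From $\Gamma,\Delta_i\vdash\bb_i$, for all $i$, infer
$\Gamma\vdash\ba$.
\item[\rm(F)] Let $\bb\to(\sigma\vee\sigma')$ be in $\Gamma$. From
$\Gamma\vdash\bb$ and $\Gamma,\sigma\vdash\ba$ and $\Gamma,\sigma'\vdash\ba$
infer $\Gamma\vdash\ba$.
\end{itemize}
\end{lemma}

\paragraph{Complexity:}
The class \Tower\ consists of the problems decidable in time bounded by a
tower of exponentials whose height is elementary in the input length. Hardness
for \Tower\ refers to elementary reductions~\cite{schmitz}, and hardness for
the other classes to polynomial time reductions. We use the theorem
of~\cite{suw16} that provability of $\Pi_1$ formulas is \coNNEXP-hard.

\section{Refutations as nested models}\label{sec:ref}

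In this section and the next, formulas contain only $\forall$ and~$\to$.

\paragraph{Models:}
A \emph{model} $M$ is a finite preordered set in which every point $w$ has a
finite set of atoms $\ell(w)$ as its \emph{label}. One should think of an atom
as false at $w$ when it belongs to the label of some $v\geq w$.

Let $X$ be a set of variables. An \emph{$X$-atom} is an atom with all its
variables in~$X$. An \emph{$X$-point} is a point whose label contains an
$X$-atom. An \emph{$X$-bisimulation} is a relation $Z$ between the $X$-points
of two models such that, whenever $w\mathrel Z w'$:
\begin{itemize}
\item the labels of $w$ and $w'$ contain the same $X$-atoms;
\item every $X$-point $v\geq w$ is related to some $v'\geq w'$;
\item every $X$-point $v'\geq w'$ is related to some $v\geq w$.
\end{itemize}
Points related by some $X$-bisimulation are \emph{$X$-bisimilar}. For
arbitrary points $w$ and $w'$ we write
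\[ (M,w)\preceq_X(M',w') \]
when every $X$-point $v'\geq w'$ is $X$-bisimilar to some $v\geq w$. The
relation $\preceq_X$ is transitive, and it holds in both directions between
$X$-bisimilar points. If $X'\subseteq X$, then an $X$-bisimulation restricted
to $X'$-points is an $X'$-bisimulation, so $\preceq_X$ implies~$\preceq_{X'}$.

\paragraph{Refutations:}
We define two relations by simultaneous induction on formulas.
\begin{itemize}
\item The pair $(M,r)$ \emph{refutes} $\forall\vec y\,(\Delta\to\bb)$ if
$\bb\in\ell(r)$ and $(M,r)$ supports every member of~$\Delta$.
\item The pair $(M,w)$ \emph{supports} $\pi_1\to\cdots\to\pi_m\to\ba$ if for
every $v\geq w$ with $\ba\in\ell(v)$ there are an index $i$ and a pair
$(M',r')$ refuting $\pi_i$ such that $(M,v)\preceq_{\FV(\pi_i)}(M',r')$.
\end{itemize}
The first clause refers to a particular choice of the names~$\vec y$. The
second is independent of such choices, since a permutation of variables that
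fixes $\FV(\pi_i)$ can be applied to $\pi_i$ and $M'$ together.

A \emph{refutation} of $\pi$ records all the witnesses. It consists of a pair
$(M,r)$ refuting $\pi$, its \emph{main model}, and of one subordinate
refutation for every hypothesis of $\pi$ and every point $v$ as in the second
clause. A refutation is thus a finite tree of finite models. Its correctness
can be checked in polynomial time, because bisimilarity can.

For example, let
\[
\pi=\forall x\,(((\p P(x)\to\p Q)\to\p P(x))\to\p P(x)),\qquad
\varphi=(\pi\to\p Q)\to\p Q .
\]
Let $M$ have one point, labeled~$\p Q$. Let $M'$ have two points $r<v$,
labeled $\p P(x)$ and $\p Q$ respectively. Then $(M',v)$ refutes
$\p P(x)\to\p Q$, so $(M',r)$ refutes~$\pi$. The only $\varnothing$-point of
$M'$ is~$v$, so $M$ refutes~$\varphi$. Note that $\varphi$ holds in every
Kripke model with finitely many worlds, so ordinary finite countermodels could
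not serve as refutations.

\begin{lemma}\label{lem:mono}
If $(M,w)$ supports $\sigma$, and $(M,w)\preceq_X(M',w')$ with
$\FV(\sigma)\subseteq X$, then $(M',w')$ supports~$\sigma$.
\end{lemma}
\begin{proof}
Let $v'\geq w'$ have the target of $\sigma$ in its label. Then $v'$ is
$X$-bisimilar to some $v\geq w$, which also has this atom in its label. Since
$(M',v')\preceq_X(M,v)$, the witness for $v$ is a witness for~$v'$.
\end{proof}

\paragraph{Amalgamation:}
A subordinate refutation agrees with its parent only on the free variables of
one premise. During proof search the environment contains many other
variables, and we must be able to combine the two pieces of information.

\begin{lemma}\label{lem:amal}
Let $X=X_1\cap X_2$, let $(M_1,w_1)\preceq_X(M_2,w_2)$, and let $w_2$ be an
$X_2$-point. There is a pair $(M,w)$ such that $(M_1,w_1)\preceq_{X_1}(M,w)$
and $w$ is $X_2$-bisimilar to~$w_2$.
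\end{lemma}
\begin{proof}
We may assume that the labels in $M_i$ contain only $X_i$-atoms. Write $\sim$
for $X$-bisimilarity between $M_1$ and $M_2$, and put
${\uparrow}u=\{v\mid v\geq u\}$. Upward closed sets $U_1\subseteq M_1$ and
$U_2\subseteq M_2$ \emph{match} if every $X$-point of either set is related by
$\sim$ to a point of the other.

The points of $M$ are the tuples $(U_1,U_2,u_1,u_2)$, where $U_1$ and $U_2$
match, each $u_i$ is either a blank or a point with $U_i={\uparrow}u_i$, and
one of the following holds:
\begin{itemize}
\item $u_1$ and $u_2$ are $X$-points and $u_1\sim u_2$;
\item one of them is a blank, and the other is a point but not an $X$-point.
\end{itemize}
The label of the tuple is $\ell(u_1)\cup\ell(u_2)$, where a blank has the
empty label. In both cases the $X_i$-atoms in this label are exactly those
in~$\ell(u_i)$. Tuples are preordered by reverse inclusion of both $U_1$
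and~$U_2$. We need one observation, for $\{i,j\}=\{1,2\}$.

\medskip\noindent
$(*)$ \emph{Let $U\subseteq M_j$ be upward closed, let $v\in M_i$, and suppose
that every $X$-point in ${\uparrow}v$ is related by $\sim$ to a point of~$U$.
Then there is a tuple with $u_i=v$ and $U_j\subseteq U$.}
\medskip

If $v$ is an $X$-point, take $u_j\in U$ with $u_j\sim v$. Otherwise let $u_j$
be a blank, and let $U_j$ be the upward closure of the set of points of $U$
that are related to a point of~${\uparrow}v$. In both cases the two sets
match, because $\sim$ is an $X$-bisimulation. This proves~$(*)$.

The map sending an $X_i$-point of $M$ to its component $u_i$ is an
$X_i$-bisimulation. Indeed, it preserves $X_i$-atoms and it is monotone. By
$(*)$ with $U=U_j$, every $X_i$-point $v\geq u_i$ is the image of a tuple
above the given one.

Finally, apply $(*)$ to $v=w_2$ and $U={\uparrow}w_1$, and let $w$ be the
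resulting tuple. It is $X_2$-bisimilar to~$w_2$, and every $X_1$-point above
it is $X_1$-bisimilar to a point of~${\uparrow}w_1$.
\end{proof}

\begin{proposition}\label{prop:sound}
A $\Pi_1$ formula that has a refutation is not provable.
\end{proposition}
\begin{proof}
We show by induction on derivations using rule~(B) that if $\Gamma\vdash\ba$,
then no pair $(M_1,w_1)$ with $\ba\in\ell(w_1)$ supports all of~$\Gamma$.

Suppose that such a pair exists, and let the last step use the formula
$\pi_1\to\cdots\to\pi_m\to\ba$. This formula is supported, so some premise
$\pi_i=\forall\vec y\,(\Delta\to\bb)$ is refuted by a pair $(M_2,w_2)$ with
$(M_1,w_1)\preceq_{\FV(\pi_i)}(M_2,w_2)$. We may take $\vec y$ to be the
variables used in the subderivation of $\Gamma,\Delta\vdash\bb$. Put
$X_1=\FV(\Gamma)$ and $X_2=\FV(\pi_i)\cup\vec y$. Then
$X_1\cap X_2=\FV(\pi_i)$, and Lemma~\ref{lem:amal} gives a pair $(M,w)$ with
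$\bb\in\ell(w)$. By Lemma~\ref{lem:mono} it supports both $\Gamma$
and~$\Delta$. This contradicts the induction hypothesis.
\end{proof}

\section{Small refutations}\label{sec:small}

Fix a $\Pi_1$ formula $\varphi$ of length $n\geq2$ and depth~$d$. Rename its
bound variables so that they are distinct from each other and from the free
ones. The \emph{parts} of $\varphi$ are the following occurrences: $\varphi$
itself, and every premise of a hypothesis of a part. For a part $\pi$, let
$X_\pi$ consist of $\FV(\varphi)$, the block of $\pi$, and the blocks of all
parts containing~$\pi$.

We start from infinite models made of theories and select small pieces of
them. The selection need not be effective, since the algorithm will guess the
result.

\paragraph{Critical theories:}
An \emph{$X$-formula} is any formula built with $\forall$ and $\to$ whose free
variables are in~$X$. Here polarity is not restricted. An \emph{$X$-theory} is
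a set of $X$-formulas that contains every $X$-formula derivable from it. For
an $X$-theory $T$, let $\ell(T)$ be the set of $X$-atoms $\ba$ occurring in
$\varphi$ such that
\[
\ba\notin T,\qquad\text{and}\qquad
(\psi\to\ba)\in T\ \text{ for every $X$-formula }\psi\notin T .
\]
We call $T$ \emph{critical} if $\ell(T)\neq\varnothing$.

Let $X\subseteq Y$. The \emph{restriction} $T'|X$ of a $Y$-theory $T'$ is the
$X$-theory formed by the $X$-formulas in~$T'$. We call $T'$ \emph{old} if
$\ell(T')$ contains an $X$-atom.

\begin{lemma}\label{lem:th}\leavevmode
\begin{itemize}
\item[\rm(a)] Let $\Gamma$ be a set of $X$-formulas and $\ba$ an $X$-atom
occurring in~$\varphi$. If $\Gamma\nvdash\ba$, then there is an $X$-theory
$T\supseteq\Gamma$ with $\ba\in\ell(T)$.
\item[\rm(b)] If $T\subsetneq S$ are $X$-theories, then $\ell(T)\subseteq S$.
In particular, $\ell(T)\cap\ell(S)=\varnothing$.
\item[\rm(c)] If $T'$ is old, then $\ell(T'|X)$ is the set of $X$-atoms
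in~$\ell(T')$.
\item[\rm(d)] Let $T'$ be a $Y$-theory and $S$ a critical $X$-theory with
$T'|X\subseteq S$. There is an old $Y$-theory $S'\supseteq T'$ with $S'|X=S$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Take a maximal set of $X$-formulas that includes $\Gamma$ and does not
derive~$\ba$.

(b) Take $\psi\in S-T$. If $\ba\in\ell(T)$, then $\psi\to\ba$ is in $S$, and
so is~$\ba$.

(c) Every $X$-atom in $\ell(T')$ clearly belongs to $\ell(T'|X)$. Let $\ba$ be
such an atom, and let $\bb\in\ell(T'|X)$. Then $\bb\notin T'$ and
$(\ba\to\bb)\in T'$. For every $Y$-formula $\psi\notin T'$ we have
$(\psi\to\ba)\in T'$, hence $(\psi\to\bb)\in T'$. So $\bb\in\ell(T')$.

(d) Let $\ba\in\ell(S)$. If $T'\cup S\vdash\ba$, then $\Delta\to\ba$ belongs
to $T'|X$ for a finite $\Delta\subseteq S$, which gives $\ba\in S$. Hence
$T'\cup S\nvdash\ba$. By~(a) there is a $Y$-theory $S'\supseteq T'\cup S$ with
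$\ba\in\ell(S')$. Its restriction includes $S$ and omits $\ba$, so it equals
$S$ by~(b).
\end{proof}

We fix one theory $S'$ as in (d) and denote it by $\lift(T',S)$.

\paragraph{Chains and trees:}
An \emph{$X$-chain} is a nonempty, strictly increasing sequence of critical
$X$-theories. By Lemma~\ref{lem:th}(b) it has at most $n$ entries. We write
$\last(u)$ for the last entry of a chain $u$, and $u\cdot S$ for $u$ extended
by the entry~$S$. An \emph{$X$-tree} is a finite nonempty set of $X$-chains
with a common first entry, closed under nonempty prefixes. It is a model under
the prefix order, with $\ell(u)=\ell(\last(u))$. Its \emph{degree} is the
largest number of children of a point.

\paragraph{Demands:}
For every part $\pi$ we define a function $f_\pi$ on $X_\pi$-chains. Its value
$f_\pi(u)$ is a set of theories $S$ such that $u\cdot S$ is a chain. These are
the children of $u$ that a tree must contain in order to refute~$\pi$. The
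definition proceeds from inner parts to outer ones. Put $X=X_\pi$.

A \emph{task} for $\pi$ is a pair $(w,\sigma)$, where $w$ is an $X$-chain,
$\sigma$ is a hypothesis of $\pi$ that belongs to $\last(w)$, and the target
of $\sigma$ is in~$\ell(\last(w))$. Since the target is not in $\last(w)$,
some premise $\pi'=\forall\vec y\,(\Delta\to\bb)$ of $\sigma$ is not in
$\last(w)$ either. The variables $\vec y$ are outside $X$, so
$\last(w),\Delta\nvdash\bb$. Put $Y=X_{\pi'}=X\cup\vec y$. By
Lemma~\ref{lem:th}(a) there is a $Y$-theory $R$ with
\[ R\supseteq\last(w)\cup\Delta\qquad\text{and}\qquad\bb\in\ell(R). \]
We fix such $\pi'$ and $R$ for every task.

The \emph{admissible} chains of the task form the least set of $Y$-chains that
contains the one-element chain $(R)$ and is closed under two operations:
\begin{itemize}
\item a \emph{demand step} extends $c$ by a member of $f_{\pi'}(c)$;
\item a \emph{lifting step} extends $c$ by $\lift(\last(c),S)$, provided that
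$\last(c)$ is old and $S$ is a critical $X$-theory with
$\last(c)|X\subsetneq S$.
\end{itemize}
The \emph{projection} $\pr(c)$ of an admissible chain is $w$ followed by the
restrictions of the old entries of~$c$. The first of these restrictions is
omitted if it equals $\last(w)$. The restrictions include $\last(w)$, and by
Lemma~\ref{lem:th}(b,c) they are critical and strictly increasing. So $\pr(c)$
is an $X$-chain with prefix~$w$. If $\last(c)$ is old, then
$\last(\pr(c))=\last(c)|X$. A demand step adds at most one entry to the
projection, and a lifting step adds exactly the entry~$S$.

Now let $f_\pi(u)$ consist of all $S$ such that, for some task $(w,\sigma)$,
one of the following holds:
\begin{itemize}
\item[(D1)] $u=w$ and $\pr((R))=u\cdot S$;
\item[(D2)] $u=\pr(c)$ and $\pr(c\cdot S')=u\cdot S$, for an admissible $c$
and some $S'\in f_{\pi'}(c)$.
\end{itemize}
Lifting steps contribute nothing to $f_\pi(u)$ directly, because we will only
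lift children that are already present. Put $B=2^{n^{d+3}}$.

\begin{lemma}\label{lem:count}
Every set $f_\pi(u)$ has at most $B$ elements.
\end{lemma}
\begin{proof}
Let $b_\pi=2+\sup_u|f_\pi(u)|$. If $\pi$ has no tasks, then $b_\pi=2$.
Otherwise fix~$u$. A task $(w,\sigma)$ can contribute to $f_\pi(u)$ only if
$w$ is a prefix of $u$, so at most $n^2$ tasks contribute. Consider one of
them, write $b=b_{\pi'}$, and let $K$ be the number of its admissible chains
with projection~$u$. The task contributes at most $1+K(b-2)$ elements.

Such a chain is obtained from $(R)$ in at most $n-1$ steps. At each stage $c$
we may stop, make one of at most $b-2$ demand steps, or make a lifting step.
There is at most one possible lifting step, because $\pr(c)\cdot S$ must be a
prefix of $u$, and this determines~$S$. Hence $K\leq b^{n-1}$, and the
contribution is at most $b^n-1$.

If the block of $\pi'$ is empty, then $Y=X$ and all entries are old. In this
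case an admissible chain is determined by its projection, so the contribution
is at most $b-1$.

It follows that $b_\pi\leq n^2\max_{\pi'}(b_{\pi'})^{e}$, where $e=1$ if the
block of $\pi'$ is empty and $e=n$ otherwise. A sequence of nested parts has
at most $n$ members, of which at most $d$ have nonempty blocks. Therefore
$\log_2 b_\pi\leq(1+2n\log_2n)\,n^d\leq n^{d+3}$.
\end{proof}

An $X_\pi$-tree $N$ is \emph{adequate for $\pi$} if its root theory contains
the hypotheses of $\pi$, the label of its root contains the target of $\pi$,
and $u\cdot S\in N$ whenever $u\in N$ and $S\in f_\pi(u)$.

\begin{lemma}\label{lem:build}
Let $N$ be adequate for $\pi$ and have degree at most~$D$. Then $N$, with its
root, is the main model of a refutation of $\pi$ in which every model at
distance $j$ from $N$ is a tree of height at most $n$ and degree at most
$D+jB$.
\end{lemma}
\begin{proof}
We use induction on~$\pi$. Let $\sigma$ be a hypothesis of $\pi$, and let
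$w\in N$ have the target of $\sigma$ in its label. Then $(w,\sigma)$ is a
task. With $\pi'$, $R$ and $\pr$ as fixed for this task, define
\[ N'=\{c\mid c\text{ is admissible and }\pr(c)\in N\}. \]
This set is closed under nonempty prefixes. It contains $(R)$ by~(D1), and it
is closed under demand steps by~(D2). A point $c$ of $N'$ has at most $B$
children obtained by demand steps. It has at most $D$ children obtained by
lifting steps, one for each child of $\pr(c)$ in~$N$. So $N'$ is a tree of
degree at most $D+B$, adequate for~$\pi'$, and the induction hypothesis
applies to it.

It remains to show that $(N,w)\preceq_X(N',(R))$, since
$\FV(\pi')\subseteq X$. The $X$-points of $N'$ are the chains with an old last
entry, and $\pr$ maps them to points above~$w$. This map is monotone, and it
preserves the $X$-atoms in labels by Lemma~\ref{lem:th}(c). Suppose that $c$
is an $X$-point and $\pr(c)\leq u\in N$. Lifting the remaining entries of $u$
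one by one, we get an $X$-point $c'\geq c$ of $N'$ with $\pr(c')=u$. Thus
$\pr$, restricted to $X$-points, is an $X$-bisimulation.
\end{proof}

\begin{proposition}\label{prop:small}
A $\Pi_1$ formula of length $n$ and depth $d$ is unprovable if and only if it
has a refutation of size $2^{O(n^{d+5})}$.
\end{proposition}
\begin{proof}
One direction is Proposition~\ref{prop:sound}. Suppose that
$\varphi=\forall\vec y\,(\Delta\to\bb)$ is unprovable. By
Lemma~\ref{lem:th}(a) there is an $X_\varphi$-theory $R\supseteq\Delta$ with
$\bb\in\ell(R)$. Closing $\{(R)\}$ under $f_\varphi$ gives an adequate tree of
degree at most~$B$. In the refutation provided by Lemma~\ref{lem:build}, every
model has at most $s=((n+1)B+1)^n$ points and at most $ns$ immediate
subordinate refutations. The nesting depth is at most~$n$, so the total size
is $(ns)^{O(n)}=2^{O(n^{d+5})}$.
\end{proof}

A nondeterministic machine can guess such a refutation and check it. Since
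$d\leq n$, the lower bound of~\cite{suw16} is matched.

\begin{theorem}\label{thm:pi}
Provability of $\Pi_1$ formulas is \coNNEXP-complete.
\end{theorem}

\begin{corollary}
Inhabitation for the types of system~F in which all quantifiers are positive
is \coNNEXP-complete.
\end{corollary}
\begin{proof}
Replacing each type variable $\alpha$ by an atom $\p P(\alpha)$ reduces this
problem to $\Pi_1$ provability \cite[Proposition~5.1]{dj06}. Conversely, take
a $\Pi_1$ formula with distinct bound variables and regard its atoms as type
variables. Replace each $\forall x$ by quantifiers over the atoms whose
innermost bound variable is~$x$. In a derivation by rule~(B), an eigenvariable
for $x$ determines the eigenvariables for all enclosing quantifiers. So two
instances of atoms coincide exactly when the corresponding type variables do,
and the formula and the type have the same derivations.
\end{proof}

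\paragraph{One quantifier and answer sets:}
For fixed $d$, Proposition~\ref{prop:small} places provability in \coNEXP. For
hardness we use succinct 3-colourability, which is \NEXP-complete~\cite{py86}.
An instance is a Boolean circuit computing the edge relation of a graph on
$\{0,1\}^m$. As in the encoding of answer sets in~\cite{su18}, the candidate
solutions will correspond to the branches of a proof of one atom~$\lupa$.

Using two nullary atoms per gate, write a list $H$ of Horn clauses that
evaluates the circuit. The input atom $\p{In}_{j,i,b}$ says that bit $i$ of
the $j$-th vertex is~$b$. Given the input atoms for a pair of vertices, $H$
derives the atom $\p{Edge}$ exactly when they are adjacent. Let $\Delta(x)$
list the following formulas, for $1\leq i\leq m$, $b\in\{0,1\}$,
$c\in\{1,2,3\}$ and $j\in\{1,2\}$:
\begin{itemize}
\item[(i)] $(\p B_{i,b}(x)\to\p G_i(x))\to\p G_{i-1}(x)$;
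\item[(ii)] $(\p C_1(x)\to\lupa)\to(\p C_2(x)\to\lupa)\to
(\p C_3(x)\to\lupa)\to\p G_m(x)$;
\item[(iii)] $\p C_c(x)\to(\p M_1(x)\to\p S_c)\to\lupa$ \ and \
$\p C_c(x)\to(\p M_2(x)\to\p{Edge})\to\p S_c$;
\item[(iv)] $\p M_j(x)\to\p B_{i,b}(x)\to\p{In}_{j,i,b}$.
\end{itemize}

\begin{lemma}
The formula
$H\to\bigl([\forall x(\Delta(x)\to\p G_0(x))]\to\lupa\bigr)\to\lupa$
is provable if and only if the graph is not 3-colourable.
\end{lemma}
\begin{proof}
Atoms with the predicates $\p B_{i,b}$, $\p C_c$, $\p M_j$ are provable only
when they are assumed. So there are two ways to continue from the
goal~$\lupa$. The first introduces a fresh $x$, assigns a vertex to it by~(i),
and returns to $\lupa$ by~(ii) in three branches, one for each colour of~$x$.
The goals $\p G_i(x)$ never recur for this~$x$. The second uses~(iii) to mark
two variables of the same colour. The remaining goal $\p{Edge}$ is then
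provable exactly when their vertices are adjacent.

If there is no proper colouring, use the first way once for every vertex, and
close each branch with a monochromatic edge. Conversely, suppose that we have
a derivation and a proper colouring. Follow the branch that takes the colour
given by the colouring at each use of~(ii), and the last premise elsewhere.
The branch is finite, so it reaches the goal $\p{Edge}$ for two vertices of
the same colour. These are not adjacent, a contradiction.
\end{proof}

\begin{theorem}\label{thm:depth}
For every fixed $d\geq1$, provability of $\Pi_1$ formulas of depth at most $d$
is \coNEXP-complete. Hardness holds for formulas with one quantifier and
predicates of arity at most one.
\end{theorem}

The existence of a stable model is \NEXP-complete for function-free
programs~\cite{dantsin}. It is 2-\NEXP-complete for the $\omega$-restricted
programs with function symbols of Syrjänen~\cite{syrjanen}. We thus obtain two
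counterparts of the equivalence in~\cite{su18}.

\begin{corollary}\label{cor:asp}
Unprovability in $\Pi_1$ at any fixed depth $d\geq1$ is polynomial time
equivalent to the existence of a stable model of a function-free program.
Unprovability in the whole of $\Pi_1$ is polynomial time equivalent to the
existence of a stable model of an $\omega$-restricted program.
\end{corollary}

\section{Disjunctions as jumps}\label{sec:jumps}

We now add forks. We first describe a small programming language whose
programs are lists of hypotheses, and then write a program in it that
simulates a Turing machine. The language resembles the Eden automata
of~\cite{suw15,suw16}, but it has one new operation. A \emph{jump} passes
control from one object to another if the two pass a test. The test needs
marks on both objects, and these marks disappear when the test is over.

\paragraph{Commands:}
We distinguish \emph{data} predicates and \emph{control} predicates. The data
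predicates include two unary \emph{marks}, $\p{Src}$ and $\p{Dst}$. Each
control predicate has a natural number as its \emph{rank}. There is also a
finite set of \emph{jumps}. A jump $J$ has a rank, a nullary control atom
$\bt_J$ of smaller rank (its \emph{test}), and two private predicates: a unary
$\p Q_J$ and a nullary~$\beta_J$. \emph{Commands} are defined inductively.
\begin{itemize}
\item Data atoms and control atoms are commands.
\item A \emph{step} is a formula
$D\to[\forall\vec y\,(\Delta\to\bg')]\to\bg$. Here $D$ is a list of data
atoms, $\Delta$ is a list of commands, and $\bg,\bg'$ are control atoms of the
same rank.
\item An \emph{exit} $\p{out}_J(p,x,\bg)$ is the pair of formulas
\[ \beta_J\to\bg,\qquad(\p{Src}(x)\to\p Q_J(p))\to\bg . \]
\item An \emph{entry} $\p{in}_J(p,x,\bg)$ is the fork
\[ \bg\to(e_J(p,x)\vee\beta_J),\qquad\text{where }\
e_J(p,x)=(\p{Dst}(x)\to\bt_J)\to\p Q_J(p). \]
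\end{itemize}
In exits and entries, $p$ and $x$ are variables and $\bg$ is a control atom of
the same rank as~$J$.

A \emph{configuration} $\conf{\Gamma,\bg}$ consists of a finite set of
commands and a control atom. The \emph{accepting} configurations form the
least set that contains $\conf{\Gamma,\bg}$ in each of the following cases:
\begin{itemize}
\item[(A1)] $\bg\in\Gamma$;
\item[(A2)] $\Gamma$ contains a step as above, $D\subseteq\Gamma$, and
$\conf{\Gamma\cup\Delta,\bg'}$ is accepting, with $\vec y$ fresh;
\item[(A3)] $\Gamma$ contains $\p{out}_J(p,x,\bg)$ and $\p{in}_J(p,x',\bg')$,
and both of the configurations $\conf{\Gamma,\bg'}$ and
$\conf{\Gamma\cup\{\p{Src}(x),\p{Dst}(x')\},\bt_J}$ are accepting.
\end{itemize}
Acceptance is preserved when $\Gamma$ is enlarged. We view (A2) and (A3) as
the moves of a nondeterministic run. In (A3) the run jumps from $x$ to $x'$
and continues with $\conf{\Gamma,\bg'}$, the test being a side condition.

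If an entry were simply $\bg'\to e_J(p,x')$, a proof could place the mark
$\p{Src}(x)$ first and prove $\bg'$ afterwards. The disjunct $\beta_J$
prevents this, because it helps to prove $\bg$ but is useless once the test
has begun.

\begin{lemma}\label{lem:jump}
A configuration $\conf{\Gamma,\bg}$ is accepting if and only if
$\Gamma\vdash\bg$.
\end{lemma}
\begin{proof}
$(\Rightarrow)$ We use induction, and only (A3) needs comment. From
$\Gamma\vdash\bg'$ we get $e_J(p,x')\vee\beta_J$. The second disjunct yields
$\bg$ at once. The first, together with
$\Gamma,\p{Src}(x),\p{Dst}(x')\vdash\bt_J$, yields $\p{Src}(x)\to\p Q_J(p)$,
and hence~$\bg$.

$(\Leftarrow)$ Let $\Theta$ range over finite sets of formulas of the forms
$\beta_J$ and $e_J(p,x)$, which are the formulas added by rule~(F). Call
$\Theta$ \emph{$r$-safe for $\Gamma$} if, for every jump $J$ of rank at
most~$r$:
\begin{itemize}
\item $\beta_J\notin\Theta$;
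\item if $e_J(p,x)\in\Theta$, then $\Gamma$ contains an entry
$\p{in}_J(p,x,\bg')$ such that $\conf{\Gamma,\bg'}$ is accepting.
\end{itemize}
Safety is preserved when $r$ decreases or $\Gamma$ grows. We prove three
claims. The lemma is the second one for $\Theta=\varnothing$.
\begin{enumerate}
\item If $\Gamma,\Theta\vdash\ba$, where $\ba$ is a data atom or some
$\beta_J$, then $\ba\in\Gamma\cup\Theta$.
\item If $\Gamma,\Theta\vdash\bg$, where $\bg$ has rank $r$ and $\Theta$ is
$r$-safe for $\Gamma$, then $\conf{\Gamma,\bg}$ is accepting.
\item If $\Gamma,\Theta\vdash\p Q_J(p)$, where $J$ has rank $r+1$ and $\Theta$
is $r$-safe for $\Gamma$, then there is $x'$ such that $e_J(p,x')\in\Theta$
and $\conf{\Gamma\cup\{\p{Dst}(x')\},\bt_J}$ is accepting.
\end{enumerate}
Claim~1 follows by induction on the derivations of Lemma~\ref{lem:gen}. In
rule~(B), the only possible hypothesis with target $\ba$ is $\ba$ itself. In
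rule~(F), pass to the premise that adds a formula $e_K(q,z)$.

Claims 2 and 3 are proved by simultaneous induction. Suppose first that the
last rule is~(F), applied to an entry $\p{in}_K(q,z,\bg')$. If the rank of $K$
exceeds $r$, then $\Theta\cup\{\beta_K\}$ is $r$-safe, and we use the
induction hypothesis for the premise that adds~$\beta_K$. Otherwise Claim~2
for the premise $\Gamma,\Theta\vdash\bg'$ shows that $\conf{\Gamma,\bg'}$ is
accepting. Then $\Theta\cup\{e_K(q,z)\}$ is $r$-safe, and we use the induction
hypothesis for the premise that adds $e_K(q,z)$. For Claim~3, note that in
this case $K\neq J$, so the formula $e_J(p,x')$ we obtain was already
in~$\Theta$.

Now suppose that the last rule is~(B). In Claim~3 it must use some
$e_J(p,x')\in\Theta$. Its premise is $\Gamma,\p{Dst}(x'),\Theta\vdash\bt_J$,
and Claim~2 applies because $\bt_J$ has rank at most~$r$.

In Claim~2 the rule uses the atom $\bg$, a step, or an exit. The first case
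is~(A1). The second gives~(A2), by Claim~1 and the induction hypothesis. So
consider an exit $\p{out}_J(p,x,\bg)$, where $J$ has rank~$r$. By Claim~1 and
safety, $\beta_J$ is not derivable. The premise is therefore
$\Gamma,\p{Src}(x),\Theta\vdash\p Q_J(p)$. By Claim~3, with $r-1$ in place
of~$r$, there is $e_J(p,x')\in\Theta$ such that
$\conf{\Gamma\cup\{\p{Src}(x),\p{Dst}(x')\},\bt_J}$ is accepting. Since
$\Theta$ is $r$-safe for $\Gamma$ itself, the other condition of~(A3) holds as
well.
\end{proof}

\paragraph{Words and relations:}
Let $L_0=0$ and $L_{k+1}=2^{L_k}$. We read binary words as numbers, so that
the words of length $L_k$ are the positions in a word of length~$L_{k+1}$.
Such nested counters go back to Stockmeyer~\cite{stockmeyer}.

Take a problem in \Tower, a deterministic Turing machine deciding it, and an
input. Code tape cells by blocks of bits of a fixed length, a power of two.
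Choose $n$, elementary in the input length, so that all configurations of the
computation can be coded by words of length~$L_n$. We use seven relations
between words $u,v$ of equal length:
\[
\begin{array}{ll@{\qquad}ll}
\rel{Eq}:&u=v; & \rel{Init}:&\text{$v$ codes the initial configuration;}\\
\rel{Succ}:&v=u+1; & \rel{Move}:&\text{$v$ follows from $u$ in one move;}\\
\rel{Min}:&v\in0^*; & \rel{Halt}:&\text{$u$ codes an accepting configuration.}\\
\rel{Max}:&u\in1^*;
\end{array}
\]
Each relation $R$ on this list is recognized by a deterministic finite
automaton that reads the interleaving $u_0v_0u_1v_1\ldots$ The automata can be
constructed in polynomial time.

\paragraph{The program:}
The eigenvariables will form a tree. Its root is a free variable $o$ of
\emph{level} $n+1$, and the children of a node of level $k+1$ have level~$k$.
A node $x$ of level $k\leq n$ with parent $p$ comes with the list of commands
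$P_k(p,x)$ in Figure~\ref{fig:prog}. There we use the abbreviations
\[
\p{new}_0(x)=\p{Done}(x)\to\p{Build}(x),\qquad
\p{new}_{k+1}(x)=[\forall y(P_k(x,y)\to\p{Build}(y))]\to\p{Build}(x).
\]
The notation $\bg\jump Rq\bg'$ stands for the two commands
$\p{out}_J(q,x,\bg)$ and $\p{in}_J(q,x,\bg')$, where $J$ is a jump with
test~$\bt_{k,R}$. Every line of the figure has its own jump for every choice
of the indices $k$, $R$, $s$. This jump is shared by all nodes of level~$k$.

\begin{figure}[ht]
\noindent\emph{Construction.} Here $(F,S,E)$ is
$(\rel{Min},\rel{Succ},\rel{Max})$ for $k<n$, and
$(\rel{Init},\rel{Move},\rel{Halt})$ for $k=n$.
\begin{enumerate}\itemsep0pt
\item $\p{new}_k(x)$
\item $\p{Build}(p)\to\p{Done}(x)$
\item $\p{Build}(p)\jump Fp\p{Write}(x)$
\item $(\p{Bit}_b(x)\to\p{Next}(x))\to\p{Write}(x)$, \quad for $b=0,1$
\item $\p{Next}(x)\jump Sp\p{Write}(x)$
\item $\p{Next}(x)\jump Ep\p{Done}(p)$
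\end{enumerate}
\emph{Tests}, for $k<n$. Here $R$ is any of the seven relations and $b$ is a
bit. The automaton for $R$ has states $s$, initial state $s_0$ and transition
function~$\delta$. The predicates $\p U,\p U',\p V,\p V'$ also carry the
indices $k$ and~$R$, which are not shown.
\begin{enumerate}\itemsep0pt\setcounter{enumi}{6}
\item $\bt_{k+1,R}\jump{\rel{Min}}o\p U_{s_0}(x)$
\item $\p{Src}(p)\to\p{Bit}_b(x)\to\p U'_{\delta(s,b)}(x)\to\p U_s(x)$
\item $\p U'_s(x)\jump{\rel{Eq}}o\p V_s(x)$
\item $\p{Dst}(p)\to\p{Bit}_b(x)\to\p V'_{\delta(s,b)}(x)\to\p V_s(x)$
\item $\p V'_s(x)\jump{\rel{Succ}}o\p U_s(x)$
\item $\p V'_s(x)\jump{\rel{Max}}o\p{Ok}_{k+1}$, \quad for accepting states $s$
\end{enumerate}
\caption{The commands $P_k(p,x)$.}\label{fig:prog}
\end{figure}

The data predicates are $\p{Bit}_0$, $\p{Bit}_1$ and the marks. The control
predicates and jumps in lines 1--6 have rank $n+1$. Those in lines 7--12 have
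rank $k+1$, and the atoms $\bt_{0,R}$ have rank~$0$. The initial list
$\Gamma_0$ consists of $\p{new}_{n+1}(o)$, $\p{Done}(o)$, the atoms
$\p{Ok}_1,\dots,\p{Ok}_n$, and the atoms $\bt_{0,R}$ for those $R$ that hold
for the pair of empty words. Since $P_k$ occurs only once in $P_{k+1}$, the
size of $\Gamma_0$ is polynomial in $n$ and in the size of the automata.

Below, $\Gamma$ always consists of $\Gamma_0$, the commands of the nodes of a
finite tree, and some data atoms. A node of level $0$ is \emph{complete}, and
its \emph{value} is the empty word. A node $p$ of level $k+1\leq n$ is
complete, with value $\val(p)=w\in\{0,1\}^{L_{k+1}}$, if all its children are
complete and, for every position $i$ and bit~$b$,
\[
w_i=b\quad\Longleftrightarrow\quad
\p{Bit}_b(x)\in\Gamma\text{ for some child $x$ of $p$ with }\val(x)=i .
\]
Children that carry no bit are permitted. A bit written on $x$ does not affect
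the value of~$x$.

\begin{lemma}\label{lem:test}
Let $k\leq n$, and let all nodes of level at most $k$ be complete. Suppose
that the only marks on these nodes are $\p{Src}(z)$ and $\p{Dst}(z')$, where
$z$ and $z'$ have level~$k$. Then $\conf{\Gamma,\bt_{k,R}}$ is accepting if
and only if $(\val(z),\val(z'))\in R$.
\end{lemma}
\begin{proof}
For level $0$ this is the definition of~$\Gamma_0$. A run from
$\conf{\Gamma,\bt_{k+1,R}}$ can only use lines 7--12 of nodes of level $k$,
and it never changes~$\Gamma$. There are no marks at levels up to $k$, so the
induction hypothesis applies to every test made by the run. Thus a jump with
relation $R'$ can lead from $x$ to $x'$ exactly when
$(\val(x),\val(x'))\in R'$.

Line~7 leads to a node of value~$0$. At a node of value $i$, line~8 applies
only if the node is a child of $z$ carrying a bit, and that bit is
$\val(z)_i$. Lines 9 and~10 then read $\val(z')_i$ in the same way, and
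line~11 passes to the value $i+1$. Line~12 applies only at the last position
and in an accepting state. So every accepting run simulates an accepting
computation of the automaton on the two values. Conversely, the completeness
of $z$ and $z'$ provides the children needed to simulate such a computation.
\end{proof}

\begin{lemma}\label{lem:construct}
Let $p$ be a childless node of level~$k$. Suppose that $\Gamma$ contains no
marks and that all nodes of level below $k$ are complete. Consider the runs
from $\conf{\Gamma,\p{Build}(p)}$.
\begin{itemize}
\item[\rm(a)] Before reaching the goal $\p{Done}(p)$, a run does not accept,
and it only adds nodes and bits strictly below~$p$.
\item[\rm(b)] If $k\leq n$, then $p$ is complete when $\p{Done}(p)$ is
reached, and every word of length $L_k$ can be obtained as its value.
\item[\rm(c)] If $p=o$, then $\p{Done}(p)$ can be reached if and only if the
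Turing machine accepts.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=0$ being immediate. At the goal
$\p{Build}(p)$ the run may create a child $x$ by $\p{new}_k(p)$. By the
induction hypothesis it then works below $x$ until it reaches $\p{Done}(x)$.
At that point $x$ is complete, with an arbitrary value, and the only
continuation is to return to $\p{Build}(p)$ by line~2. In this way the run can
create any finite family of complete children.

The only other way to leave $\p{Build}(p)$ is line~3, after which only lines
4--6 apply. Their parameter $p$ confines the jumps to the children of~$p$, and
Lemma~\ref{lem:test} applies to all their tests. So the run reaches
$\p{Done}(p)$ precisely by visiting children $x_0,\dots,x_m$ such that
$\val(x_0)$ meets the condition in $F$, consecutive values are related by $S$,
and $\val(x_m)$ meets the condition in~$E$. At each visit it writes one bit of
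its choice.

If $k\leq n$, the values visited are $0,1,\dots,L_k-1$. Every position
receives exactly one bit, which proves~(b). If $p=o$, the values visited form
an accepting computation of the machine, which proves~(c).
\end{proof}

The atom $\p{Done}(o)$ belongs to~$\Gamma_0$. By Lemmas~\ref{lem:jump}
and~\ref{lem:construct}, the Mints formula $\Gamma_0\to\p{Build}(o)$ is
therefore provable if and only if the machine accepts.

\begin{proposition}\label{prop:hard}
Provability is \Tower-hard for Mints formulas built with $\forall$, $\to$,
$\vee$ and predicates of arity at most one.
\end{proposition}

\section{The full language}\label{sec:full}

Two lemmas complete the classification. In both we use a cut-free
single-conclusion sequent calculus in which the identity axioms are atomic and
no formula is removed from the antecedent during backward search. Weakening
and substitution of variables do not increase the height of
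proofs~\cite{ts00}. A proof of a Mints formula never uses the left rule for
$\forall$ or the right rule for~$\exists$. As before, bound variables are
distinct from each other and from the free ones. The first lemma is the
familiar decidability argument (compare~\cite{dj06}) with an explicit count.

\begin{lemma}\label{lem:tower}
Provability of Mints formulas is in \Tower.
\end{lemma}
\begin{proof}
Let $\varphi$ have length~$n$. A sequent arising in the search for a proof of
$\varphi$ can be described by a tree. The root stands for the free variables
of~$\varphi$. Each eigenvariable is a node, labeled by its quantifier, and its
parent is the eigenvariable of the next enclosing quantifier, or the root. A
formula of the sequent is a subformula of $\varphi$ instantiated along the
path to some node. We record that subformula, and its side of the sequent, in
the label of this node. The trees have height at most $n$ and use $2^{O(n)}$
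labels. A rule applied backwards to such a tree produces trees of the same
kind.

Suppose that two sibling subtrees are isomorphic. Deleting one of them changes
neither provability nor the least height of a proof, by substitution in one
direction and weakening in the other. The number and the size of the trees
without such repetitions are bounded by a tower of height $O(n)$. The provable
ones form the least set closed under the rules, with repetitions deleted from
the premises. This set can be computed by iteration.
\end{proof}

\begin{lemma}\label{lem:elim}
A Mints formula without negative disjunctions can be translated in polynomial
time to a $\Pi_1$ formula, so that one is provable if and only if the other
is.
\end{lemma}
\begin{proof}
We remove the additional symbols in turn.

\emph{Existential quantifiers.} Take an outermost subformula $\exists z\,\psi$
of~$\varphi$. Delete $\exists z$, and insert $\forall z$ immediately after the
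nearest enclosing quantifier, or in front of $\varphi$ if there is none. The
result $\varphi'$ follows from $\varphi$, because $\psi$ implies
$\exists z\,\psi$ and the occurrence is negative.

Conversely, take a proof of~$\varphi'$. Erase $\forall z$ and its inferences,
and restore $\exists z$ in all instances of subformulas that properly
contain~$\psi$. An eigenvariable $c$ for $z$ determines one instance $\psi[c]$
of~$\psi$, and $c$ is now free only in sequents that have $\psi[c]$ in the
antecedent. A rule that added $\psi[c]$ to the antecedent now adds the
corresponding existential formula. If $\psi[c]$ was not yet present, insert
the left rule for $\exists$ with eigenvariable~$c$. Otherwise use weakening.
This gives a proof of~$\varphi$.

\emph{Falsity.} Replace $\bot$ by a fresh nullary atom $\mathbf f$, and
replace every positive occurrence of an original atom $\ba$ by
$(\mathbf f\to\ba)\to\ba$. Substituting $\bot$ for $\mathbf f$ recovers the
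original formula up to equivalence. In the other direction, we may assume that
the axiom for $\bot$ is used only with an atom or $\bot$ as the succedent.
Then all axioms translate to provable sequents, and the rules are preserved.

\emph{Disjunction and conjunction.} In the following replacements of positive
subformulas, $\br$ and $\br_i$ are fresh predicates applied to the variables
in scope. First use
\[
\pi_1\vee\pi_2\ \mapsto\ (\pi_1\to\br)\to(\pi_2\to\br)\to\br,\qquad
\pi_1\wedge\pi_2\ \mapsto\ (\pi_1\to\pi_2\to\br)\to\br .
\]
Then consider each positive subformula $\nu\to\pi$ once. Let
$\pi_1,\dots,\pi_m$ be the maximal subformulas of $\nu$ that are positive in
the whole formula, and let $\nu'$ be $\nu$ with $\br_i$ in place of~$\pi_i$.
Use
\[
\nu\to\pi\ \mapsto\ (\pi_1\to\br_1)\to\cdots\to(\pi_m\to\br_m)\to\nu'\to\pi .
\]
In all three cases the left side implies the right side. The two sides become
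equivalent when $\br$ is replaced by the left side and $\br_i$ by~$\pi_i$. So
provability is unchanged. Finally, $\nu'$ is equivalent to a conjunction of
polynomially many Horn clauses, which we list as separate hypotheses. No
$\pi_i$ is ever duplicated, so the translation is polynomial.
\end{proof}

Combining these lemmas with Theorem~\ref{thm:pi} and
Proposition~\ref{prop:hard}, we obtain the following.

\begin{theorem}\label{thm:all}
Provability of Mints formulas is \Tower-complete. Provability of Mints
formulas without negative disjunctions is \coNNEXP-complete.
\end{theorem}

\section*{Conclusion}

We have determined the complexity of the decidable class of Mints and shown
that negative disjunction is the only cause of its non-elementary behaviour.
Without it, unprovability has certificates of doubly exponential size. For
$\Pi_1$ formulas of fixed depth the certificates are singly exponential, like
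the answer sets of a function-free program. The equivalences in
Corollary~\ref{cor:asp} come from completeness for the same complexity
classes. A direct translation of our refutations into stable models, in the
manner of~\cite{su18}, could make ASP solvers usable for positive formulas.

Several ingredients of the upper bound have propositional ancestors. Reading a
quantifier as ranging over bisimilar models is the semantics given by Ghilardi
and Zawadowski~\cite{gz95} and by Visser~\cite{visser} to the propositional
quantifiers of Pitts~\cite{pitts}. Theories that are maximal among those
omitting an atom, and the resulting bound on chains, underlie Diego's theorem
on implicational logic~\cite{diego}. Bisimulations that ignore some points
correspond to the partial maps in Köhler's duality for Brouwerian
semilattices~\cite{kohler}, and Lemma~\ref{lem:amal} is a form of the
amalgamation property of these algebras. The elementary bound comes from the
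selection argument of Section~\ref{sec:small}, in which lifted points are
determined by their projections and so add almost nothing to the count.

The lower bound of Section~\ref{sec:jumps} follows~\cite{suw15} in treating
proof search as the construction of a tree of eigenvariables. That paper
obtains non-elementary behaviour by restricting the proofs allowed, so it does
not conflict with Theorem~\ref{thm:pi}. Our results show that no elementary
translation into $\Pi_1$ can replace this restriction, whereas disjunction
gives enough control over unrestricted proofs.

\end{document}
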